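\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator*{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks[1]

\begin{document}

\title[The Virasoro--Shapiro amplitude]{The critical dimension of the Virasoro--Shapiro amplitude is 23}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A tree-level scattering amplitude in $D$ spacetime dimensions can only be unitary if each of its residues is a nonnegative combination of the Gegenbauer polynomials of index $(D-3)/2$. For string amplitudes there are infinitely many residues, and their coefficients are alternating sums whose signs are hard to see. The Virasoro--Shapiro amplitude of the closed superstring is known to have this property for $D\leq10$, because its residues are squares of open string residues. It has been observed that the property seems to persist up to $D=23$, far beyond the range of that argument. In this paper, we prove this for all mass levels and spins: the coefficients are all nonnegative if and only if $D\leq23$. We also characterize strict positivity and show that exactly one of the relevant coefficients vanishes for $D=23$. Large spins are treated by a recurrence relation with positive coefficients, and small spins by comparing Bessel functions on two parallel lines.
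\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Motivation}

After removal of a kinematic prefactor, the four-point tree amplitude of the closed superstring is the Virasoro--Shapiro amplitude \cite{Vi69,Sh70}
\begin{equation*}
\mathcal{A}(s,t)=-\frac{\Gamma(-s)\Gamma(-t)\Gamma(-u)}{\Gamma(1+s)\Gamma(1+t)\Gamma(1+u)},\qquad s+t+u=0.
\end{equation*}
For every `level' $n\in\mathbb{N}$, it has a pole at $s=n$ with
\begin{equation*}
\lim_{s\to n}(n-s)\mathcal{A}(s,t)=\left(\frac{(t+1)(t+2)\cdots(t+n-1)}{n!}\right)^2.
\end{equation*}
If $x$ is the cosine of the scattering angle, then $t=n(x-1)/2$, and the right-hand side is a positive multiple of
\begin{equation}\label{eq:Rn}
R_n(x):=\prod_{j=1}^{n-1}\left(2x-2+\frac{4j}{n}\right)^2.
\end{equation}
Partial wave unitarity in $D$ dimensions requires that every $R_n$ have nonnegative coefficients with respect to the Gegenbauer polynomials $C_\ell^{((D-3)/2)}$. The degree $\ell$ is called the `spin', and the largest admissible $D$ is called the `critical dimension' of the amplitude. Although \eqref{eq:Rn} is just a polynomial with equidistant double zeros, the obvious formulas for its coefficients involve heavy cancellation.

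The corresponding question for the open superstring is settled. The following result is a consequence of the no-ghost theorem, and a direct proof was given by Mansfield \cite{Ma25}.

\begin{theorem}\label{thm:open}
Let $D>3$. The following are equivalent:
\begin{enumerate}
\item[\rm(i)] For every $n\in\mathbb{N}$, the polynomial $\prod_{j=1}^{n-1}(2x-2+4j/n)$ is a nonnegative combination of the $C_\ell^{((D-3)/2)}(x)$.
\item[\rm(ii)] $D\leq10$.
\end{enumerate}
\end{theorem}

Products of Gegenbauer polynomials have nonnegative linearization coefficients, so the critical dimension of $\mathcal{A}$ is at least $10$ \cite{AEHM22,Ma25}. However, inspection of the first levels reveals no negative coefficient until $D$ exceeds $23$. Accordingly, the literature on the S-matrix bootstrap takes $23$ to be the critical dimension; see \cite[Section 2.3.3]{BEGL24}, which also displays the coefficient that changes sign. To our knowledge, nonnegativity at all levels has not been proved in any dimension $D\geq11$.

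We show that the critical dimension is indeed $23$ (Theorem~\ref{thm:main}), and we determine when the coefficients are strictly positive (Theorem~\ref{thm:strict}). These results concern the scalar function $\mathcal{A}$. We make no claim about polarization-dependent prefactors for $D>10$.

\subsection{Underlying setting}

Let $D>3$ be real and $\lambda:=(D-3)/2$. We normalize the Gegenbauer polynomials by $P_k^{(\lambda)}:=k!\,C_k^{(\lambda)}/(\lambda)_k$. They are orthogonal with respect to $(1-x^2)^{\lambda-1/2}\,\mathrm{d}x$ on $(-1,1)$ and satisfy $P_0^{(\lambda)}=1$ and
\begin{equation}\label{eq:threeterm}
2xP_k^{(\lambda)}=P_{k+1}^{(\lambda)}+\alpha_kP_{k-1}^{(\lambda)},\qquad\alpha_0=0,\quad\alpha_k=\frac{k(k+2\lambda-1)}{(k+\lambda)(k+\lambda-1)}\quad(k\in\mathbb{N}).
\end{equation}
Since $R_n$ is even, we can write
\begin{equation*}
R_n(x)=\sum_{\ell\in\{0,2,\ldots,2n-2\}}b_n^{(\lambda)}(\ell)P_\ell^{(\lambda)}(x).
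\end{equation*}
From now on, $\ell$ always belongs to $\{0,2,\ldots,2n-2\}$. Comparison of leading coefficients and the inequality $R_n\geq0$ give
\begin{equation}\label{eq:trivial}
b_n^{(\lambda)}(2n-2)=1,\qquad b_n^{(\lambda)}(0)>0.
\end{equation}

If the superscript is omitted, then $\lambda=10$, i.e., $D=23$. Given $n$ and $\ell$, we put
\begin{equation*}
m:=n-1,\qquad M:=2n-3,\qquad\Lambda:=\ell(\ell+20),\qquad\mu:=\ell+10
\end{equation*}
and
\begin{equation*}
\mathcal{L}[f]:=\frac{\int_{-1}^1f(x)P_\ell(x)(1-x^2)^{19/2}\,\mathrm{d}x}{\int_{-1}^1P_\ell(x)^2(1-x^2)^{19/2}\,\mathrm{d}x}.
\end{equation*}
The notation $X\doteq Y$ means that $X$ is a positive multiple of $Y$. With $t=n(x-1)/2$, we have
\begin{equation}\label{eq:bL}
b_n(\ell)=\mathcal{L}[R_n]\doteq\mathcal{L}\left[\binom{t+m}{m}^2\right].
\end{equation}
By Gegenbauer's expansion of a plane wave \cite[(10.23.9)]{DLMF},
\begin{equation}\label{eq:G}
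G(z):=\mathcal{L}[e^{nxz}]=\frac{\mu!}{\ell!}\left(\frac{2}{nz}\right)^{10}I_\mu(nz).
\end{equation}
Here and below, $I_\mu$ and $K_\mu$ are the modified Bessel functions. The function $G$ is even and entire, its Taylor series starts with a positive multiple of $z^\ell$, and
\begin{equation}\label{eq:Gode}
G''(z)+\frac{21}{z}G'(z)-\frac{\Lambda}{z^2}G(z)=n^2G(z).
\end{equation}

\subsection{Previous results and outline of the paper}

Arkani-Hamed, Eberhardt, Huang and Mizera \cite{AEHM22} represented the coefficients of string amplitudes by multiple contour integrals. They obtained asymptotic formulas and a direct proof of nonnegativity for the superstring in dimensions $D\leq6$. Mansfield \cite{Ma25} extended this to $D\leq10$. More recently, Chen and Yin \cite{CY26} treated the open bosonic string in the full range $D\leq26$. The known all-level results for closed strings come from multiplying open string expansions. By Theorem~\ref{thm:open}, squaring cannot give nonnegativity for \eqref{eq:Rn} at all levels once $D>10$.

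It is enough to study $D=23$, and we divide the pairs $(n,\ell)$ into three classes.

Section~\ref{sec:large} deals with $\Lambda\geq30M$. We turn a differential equation into a recurrence relation and propagate positivity by induction. For linearization coefficients of Jacobi polynomials, this method is due to Gasper \cite{Ga70}; see Kahler \cite{Ka18} for a version giving strict positivity. For string amplitudes, the reduction to Taylor coefficients via \eqref{eq:G}, followed by a conjugation of Bessel's equation, appears in \cite{CY26}. We use a different variable and a different conjugating factor, which are adapted to the square in \eqref{eq:Rn}. Signs of Taylor coefficients of reciprocal logarithms, which enter our recurrence, are also used in \cite{AEHM22}.

Section~\ref{sec:small} contains the main results and deals with $\Lambda<30M$, $n\geq16$. There we use the double zeros of $R_n$ to write $b_n(\ell)$ as a positive integral minus an oscillatory one, and we show that the former dominates. The decimal numbers in that section are values of explicit elementary functions and can be checked with a pocket calculator.

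The finitely many coefficients with $n\leq15$ are computed in the appendix. None of our proofs relies on Theorem~\ref{thm:open}.

\section{Large spins: a recurrence relation with positive coefficients}\label{sec:large}

The aim of this section is the following result.

\begin{theorem}\label{thm:large}
If $n\geq4$ and $\Lambda\geq30M$, then $b_n(\ell)>0$.
\end{theorem}

We define numbers $h_k$ by
\begin{equation*}
H(w):=(1-w^2)^{M/2}G(2\artanh w)=\sum_kh_kw^k.
\end{equation*}
Then $h_\ell>0$, and $h_k=0$ if $k<\ell$ or $k$ is odd. We also write
\begin{equation*}
\frac{w}{\artanh w}=1-\sum_{r=1}^\infty c_rw^{2r}=1-\frac13w^2-\frac{4}{45}w^4-\cdots,\qquad d_r:=1-\sum_{i=1}^rc_i.
\end{equation*}
Two auxiliary results are needed. The first reduces Theorem~\ref{thm:large} to the positivity of the $h_k$, and the second will control the coefficients of their recurrence relation.

\begin{lemma}\label{lma:reduction}
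There are $q_0,\ldots,q_m>0$ such that $b_n(\ell)\doteq\sum_{j=0}^mq_jh_{2m-2j}$.
\end{lemma}

\begin{proof}
Let $L_m$ be the Legendre polynomial of degree $m$. Pfaff's transformation gives
\begin{equation*}
F(\xi):=\sum_{k=0}^\infty\binom{k+m}{m}^2\xi^k={}_2F_1(n,n;1;\xi)=(1-\xi)^{-n}L_m\left(\frac{1+\xi}{1-\xi}\right).
\end{equation*}
This rational function vanishes at infinity, and its only pole is $\xi=1$. Hence
\begin{equation*}
\binom{t+m}{m}^2=-\Res_{\xi=1}F(\xi)\xi^{-t-1}
\end{equation*}
for $t\in\mathbb{N}_0$. Both sides are polynomials in $t$, so the identity holds for all $t$. The substitutions $\xi=e^{-2z}$ and $t=n(x-1)/2$ turn it into
\begin{equation*}
\binom{t+m}{m}^2=2\Res_{z=0}\frac{L_m(\coth z)\,e^{nxz}}{(2\sinh z)^n}.
\end{equation*}
Now let $z=2\artanh w$, so that $\sinh z=2w/(1-w^2)$ and $\coth z=(w+w^{-1})/2$. With $g_k:=4^{-k}\binom{2k}{k}$, one has $L_m(\coth z)=\sum_{k=0}^mg_kg_{m-k}w^{2k-m}$ \cite[(18.5.11)]{DLMF}. Therefore $4^m\binom{t+m}{m}^2$ is the coefficient of $w^{2m}$ in
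\begin{equation*}
(1-w^2)^me^{2nx\artanh w}\sum_{k=0}^mg_kg_{m-k}w^{2k}.
\end{equation*}
We apply $\mathcal{L}$ and use $m=(M+1)/2$. This gives the asserted formula, where $q_j$ is the coefficient of $y^j$ in $\sqrt{1-y}\,\sum_{k=0}^mg_kg_{m-k}y^k$.

Clearly $q_0=g_m>0$. Write $\sqrt{1-y}=1-\sum_{i\geq1}s_iy^i$; all $s_i$ are positive. Since $\sum_kg_ky^k=1/\sqrt{1-y}$, we have $g_j=\sum_{k<j}s_{j-k}g_k$ for $j\geq1$. As $(g_k)$ is strictly decreasing, it follows that
\begin{equation*}
q_j=\sum_{k=0}^{j-1}s_{j-k}g_k(g_{m-j}-g_{m-k})>0\qquad(1\leq j\leq m).\qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{lma:cd}
For all $r\in\mathbb{N}$, one has $c_r>0$ and $21d_r-30(2r+1)c_{r+1}\leq6$.
\end{lemma}

\begin{proof}
The function $1/\artanh w-1/w$ is odd, bounded and holomorphic in the plane cut along $(-\infty,-1]\cup[1,\infty)$. On the right cut, $\artanh(\coth s\pm i0)=s\pm i\pi/2$ for $s>0$. Put $Q(s):=s^2+\pi^2/4$. Deforming the contour in Cauchy's formula onto the cuts, we get
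\begin{equation*}
c_{r+1}=\int_0^\infty\frac{\tanh^{2r}s}{Q(s)\cosh^2s}\,\mathrm{d}s>0\qquad(r\in\mathbb{N}_0).
\end{equation*}
In particular, $\sum_{r\geq1}c_r=\int_0^\infty Q(s)^{-1}\,\mathrm{d}s=1$. Summation and integration by parts, respectively, now yield
\begin{equation*}
d_r=\int_0^\infty\frac{\tanh^{2r}s}{Q(s)}\,\mathrm{d}s,\qquad(2r+1)c_{r+1}=\int_0^\infty\frac{2s\tanh^{2r+1}s}{Q(s)^2}\,\mathrm{d}s.
\end{equation*}
Thus
\begin{equation*}
21d_r-30(2r+1)c_{r+1}=\int_0^\infty\frac{21Q(s)-60s\tanh s}{Q(s)^2}\tanh^{2r}s\,\mathrm{d}s.
\end{equation*}
The fraction is positive because $21Q(s)\geq21\pi s>60s$. So the integral decreases with $r$, and for $r=1$ its value is $14-8=6$.
\end{proof}

\begin{proof}[Proof (Theorem~\ref{thm:large})]
Let $\zeta:=\artanh w$. We insert $G(2\zeta)=H(w)\cosh^M\zeta$ into \eqref{eq:Gode}, use $4n^2=M^2+6M+9$ and divide by $1-w^2$. The result is
\begin{multline*}
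\left((1-w^2)H'\right)'+2MwH'-M(M-1)H-\frac{6M+9}{1-w^2}H\\
+\frac{21}{\zeta}\left(H'+\frac{Mw}{1-w^2}H\right)-\frac{\Lambda}{(1-w^2)\zeta^2}H=0.
\end{multline*}
Here
\begin{equation*}
\frac{w}{(1-w^2)\zeta}=\sum_{r=0}^\infty d_rw^{2r},\qquad\frac{1}{(1-w^2)\zeta^2}=-\frac{\mathrm{d}}{\mathrm{d}w}\frac1\zeta=\frac{1}{w^2}+\sum_{r=0}^\infty(2r+1)c_{r+1}w^{2r}.
\end{equation*}
Comparing the coefficients of $w^k$ for even $k\geq\ell$, we obtain
\begin{multline}\label{eq:rec}
[(k+2)(k+22)-\Lambda]h_{k+2}\\
=(M-k)(M-k-1)h_k+\sum_{r=0}^{(k-\ell)/2}e_r(k-2r)h_{k-2r},
\end{multline}
where
\begin{equation*}
e_r(i):=6M+9-21Md_r+[21i+(2r+1)\Lambda]c_{r+1}.
\end{equation*}
The factor on the left of \eqref{eq:rec} is positive since $k+2>\ell$. For $r\geq1$ and $i\geq0$, the assumption $\Lambda\geq30M$ and Lemma~\ref{lma:cd} give $e_r(i)\geq9$. Finally, since $M\geq5$, the total coefficient of $h_k$ is
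\begin{equation*}
(M-k)(M-k-1)-15M+9+7k+\frac{\Lambda}{3}\geq(M-k-4)^2+2M-7>0.
\end{equation*}
Starting from $h_\ell>0$, induction shows that $h_k>0$ for all even $k\geq\ell$. Since $\ell\leq2m$, Lemma~\ref{lma:reduction} completes the proof.
\end{proof}

\section{Small spins: determination of the critical dimension}\label{sec:small}

We begin by recalling where the number $23$ comes from. One has
\begin{align*}
P_k^{(\lambda)}(x)&=(2x)^k-\frac{k(k-1)}{k+\lambda-1}(2x)^{k-2}+\cdots,\\
R_n(x)&=(2x)^{2n-2}-\frac{4(n-1)(n-2)}{3n}(2x)^{2n-4}+\cdots.
\end{align*}
For $k=6$ and $n=4$, this gives the known obstruction
\begin{equation}\label{eq:obstruction}
b_4^{(\lambda)}(4)=\frac{30}{\lambda+5}-2=\frac{2(23-D)}{D+7}.
\end{equation}
Our main results say that no other coefficient imposes a stronger restriction.

\begin{theorem}\label{thm:main}
Let $D>3$ and $\lambda=(D-3)/2$. The following are equivalent:
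\begin{enumerate}
\item[\rm(i)] All coefficients $b_n^{(\lambda)}(\ell)$ of the Virasoro--Shapiro amplitude are nonnegative.
\item[\rm(ii)] $D\leq23$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:strict}
Let $D>3$ and $\lambda=(D-3)/2$. The following are equivalent:
\begin{enumerate}
\item[\rm(i)] $b_n^{(\lambda)}(\ell)>0$ for all $n\in\mathbb{N}$ and $\ell\in\{0,2,\ldots,2n-2\}$.
\item[\rm(ii)] $D<23$.
\end{enumerate}
If $D=23$, then $b_n^{(\lambda)}(\ell)>0$ with the single exception $b_4^{(\lambda)}(4)=0$.
\end{theorem}

By Schoenberg's theorem \cite{Sc42}, a polynomial in the inner product is a positive semidefinite kernel on the unit sphere of $\mathbb{R}^d$ exactly when its coefficients with respect to the $C_\ell^{(d/2-1)}$ are nonnegative. So Theorem~\ref{thm:main} has the following consequence.

\begin{corollary}
Let $d\geq3$. The kernels $R_n(\langle\xi,\xi'\rangle)$, $n\in\mathbb{N}$, are all positive semidefinite on the unit sphere of $\mathbb{R}^d$ if and only if $d\leq22$.
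\end{corollary}

Both theorems reduce to the following counterpart of Theorem~\ref{thm:large}.

\begin{lemma}\label{lma:central}
If $n\geq16$ and $\Lambda<30M$, then $b_n(\ell)>0$.
\end{lemma}

\begin{proof}[Proof (Theorems~\ref{thm:main} and \ref{thm:strict})]
In both theorems, ``(i) $\Rightarrow$ (ii)'' follows from \eqref{eq:obstruction}. The assertion for $D=23$ follows from Theorem~\ref{thm:large} and Lemma~\ref{lma:central} if $n\geq16$, and from Lemma~\ref{lma:finite} in the appendix if $n\leq15$.

Now let $0<\lambda<10$. By Gegenbauer's connection formula \cite[(18.18.16)]{DLMF}, each $P_k^{(10)}$ is a combination of $P_k^{(\lambda)},P_{k-2}^{(\lambda)},\ldots$ in which every coefficient is strictly positive. We insert this into the expansion of $R_n$ for $D=23$. All contributions to $b_n^{(\lambda)}(\ell)$ are nonnegative, and the one from $b_n(2n-2)=1$ is positive.
\end{proof}

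It remains to prove Lemma~\ref{lma:central}. For the rest of the section, let $n\geq16$ and $\Lambda<30M$. We put
\begin{equation*}
\kappa:=\frac{21}{2},\qquad\beta:=\frac{\mu^2-1/4}{2n}.
\end{equation*}
Since $\mu^2=\Lambda+100<60n+10$, we have
\begin{equation*}
0<\beta<31.
\end{equation*}
For $\tau\in\mathbb{R}$, we write $z:=\tau+i\pi$ and $\theta:=\arg z\in(0,\pi)$. Using principal branches, we define
\begin{equation*}
u(\tau):=\sqrt{2\pi n\tau}\,e^{-n\tau}I_\mu(n\tau)\quad(\tau>0),\qquad v(\tau):=\sqrt{-2nz/\pi}\,e^{-nz}K_\mu(-nz)
\end{equation*}
and
\begin{equation*}
A(\tau):=\tau^{-\kappa}u(\tau)>0,\qquad B(\tau):=\Re\left(z^{-\kappa}v(\tau)\right).
\end{equation*}
By Hankel's expansions \cite[\S10.40(i)]{DLMF}, $u\to1$ as $\tau\to\infty$, while $v\to1$ and $v'\to0$ as $\tau\to\pm\infty$. Finally, let
\begin{equation*}
J(\tau):=\left(1+\frac{29}{\cosh^2(\tau/2)}\right)^{-1/2},\qquad W(\tau):=(1+e^{-\tau})^{-32}J(\tau).
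\end{equation*}

We need three auxiliary results. The first is an integral representation whose weight can be compared with $W$, which does not depend on $n$.

\begin{lemma}\label{lma:integral}
There is a continuous function $\psi:\mathbb{R}\to(0,\infty)$ such that
\begin{equation}\label{eq:integral}
b_n(\ell)\doteq\int_0^\infty\psi(\tau)A(\tau)\,\mathrm{d}\tau-\int_{-\infty}^\infty\psi(\tau)B(\tau)\,\mathrm{d}\tau
\end{equation}
and such that $\psi\geq W$ on $[3,\infty)$, $\psi\leq W$ on $[0,3]$, and $\psi(\tau)\leq W(0)e^{16\tau}$ for $\tau\leq0$.
\end{lemma}

\begin{proof}
Let $-1<x<1$ and $t=n(x-1)/2$. The reflection formula and Euler's beta integral give
\begin{equation*}
\binom{t+m}{m}=-\frac{\sin\pi t}{\pi}\,\frac{\Gamma(-t)\Gamma(n+t)}{\Gamma(n)}=-\frac{2\sin\pi t}{\pi}\int_{-\infty}^\infty\frac{e^{nx\sigma}}{(2\cosh\sigma)^n}\,\mathrm{d}\sigma.
\end{equation*}
We square this, and take the sum and the difference of the two integration variables as new variables. Since $2\sin^2\pi t=1-(-1)^n\cos\pi nx$, we obtain
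\begin{equation*}
\binom{t+m}{m}^2=\frac{2}{\pi^2}\int_{-\infty}^\infty\Psi(\tau)\left[e^{nx\tau}-(-1)^n\Re e^{nxz}\right]\mathrm{d}\tau,
\end{equation*}
where
\begin{equation*}
\Psi(\tau):=\int_0^\infty(2\cosh\tau+2\cosh\sigma)^{-n}\,\mathrm{d}\sigma.
\end{equation*}
As $\Gamma(-t)^2\Gamma(n+t)^2=O((1-x^2)^{-2})$, Fubini's theorem allows us to apply $\mathcal{L}$ under the integral sign. Hence
\begin{equation}\label{eq:PsiG}
b_n(\ell)\doteq\int_{-\infty}^\infty\Psi(\tau)\left[G(\tau)-(-1)^n\Re G(z)\right]\mathrm{d}\tau.
\end{equation}

By \eqref{eq:G}, there is a constant $C>0$ with $G(\tau)=Ce^{n\tau}A(\tau)$ for $\tau>0$. Since $\mu$ is even, $\pi iI_\mu(nz)=K_\mu(-nz)-K_\mu(nz)$ \cite[(10.34.2)]{DLMF}. The reflection $\tau\mapsto-\tau$ sends $z$ to $-\bar z$, so with the same constant
\begin{equation*}
(-1)^n\Re G(z)=Ce^{n\tau}B(\tau)+Ce^{-n\tau}B(-\tau).
\end{equation*}
As $\Psi$ and $G$ are even, \eqref{eq:PsiG} yields \eqref{eq:integral} for any positive multiple $\psi$ of $e^{n\tau}\Psi(\tau)$. The integrals converge absolutely, because $\Psi\leq\Psi(0)$ and because $\psi(\tau)=O(\tau)$ as $\tau\to\infty$ by \eqref{eq:psi} below. We choose the multiple so that $\psi(3)=W(3)$.

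Put $y:=\cosh^{-2}(\tau/2)$. The substitution $s=\sqrt{y}\sinh(\sigma/2)$ gives
\begin{equation}\label{eq:psi}
e^{n\tau}\Psi(\tau)=2(1+e^{-\tau})^{-2n}Z(y),\qquad Z(y):=\int_0^\infty\frac{\mathrm{d}s}{(1+s^2)^n\sqrt{s^2+y}}.
\end{equation}
Let $\mathbb{E}$ denote the mean with respect to the probability density proportional to the last integrand. Without the decreasing factor $(s^2+y)^{-1/2}$, the mean of $s^2$ would be $1/(2n-3)$. So Chebyshev's integral inequality gives $\mathbb{E}s^2\leq1/29$. By Jensen's inequality,
\begin{equation*}
-\frac{Z'(y)}{Z(y)}=\frac12\,\mathbb{E}\frac{1}{s^2+y}\geq\frac{29}{2(1+29y)}.
\end{equation*}
Thus $Z(y)\sqrt{1+29y}$ is nonincreasing in $y$. Since $2n\geq32$, it follows that $\psi/W$ is nondecreasing on $[0,\infty)$. This proves the first two inequalities. The third follows from $\psi(\tau)\leq e^{n\tau}\psi(0)$.
\end{proof}

The next lemma approximates $u$ and $v$ by functions which depend on $n$ and $\ell$ only through $\beta$. We put
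\begin{equation*}
\eta(\tau):=\frac{20}{\pi^3}(\theta-\sin\theta\cos\theta)+\frac{1}{100}\qquad(\tau\geq0).
\end{equation*}
Since $\eta'(\tau)=-40/|z|^4$, this function is decreasing and convex, and $\eta(0)<1.024$.

\begin{lemma}\label{lma:bessel}
For $\tau>0$, one has
\begin{equation}\label{eq:Alower}
A(\tau)\geq\tau^{-\kappa}\exp\left(-\frac{\beta}{\tau}-\frac{\beta}{32\tau^2}\right).
\end{equation}
For $\tau\in\mathbb{R}$, one has $v(\tau)=\exp(-\beta/z+\varepsilon(\tau))$ with
\begin{equation}\label{eq:eps}
|\varepsilon(\tau)|\leq\begin{cases}\eta(0)+0.42|\tau|,&\tau\leq0,\\ \eta(\tau),&\tau\geq0,\\ 3.2/\tau^2,&\tau\geq8.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Bessel's equation takes the forms
\begin{equation*}
u''+2nu'=\frac{2n\beta}{\tau^2}u,\qquad v''+2nv'=\frac{2n\beta}{z^2}v.
\end{equation*}
Hence $\varphi:=u'/u$ satisfies $\varphi'+\varphi^2+2n\varphi=2n\beta/\tau^2$. Since $n\beta>3$, the function $\varphi_1:=\beta/\tau^2+\beta/(n\tau^3)$ satisfies
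\begin{equation*}
\varphi_1'+\varphi_1^2+2n\varphi_1-\frac{2n\beta}{\tau^2}=\varphi_1^2-\frac{3\beta}{n\tau^4}>0.
\end{equation*}
Near $0$ we have $\varphi\sim(\mu+1/2)/\tau$, so $\varphi<\varphi_1$ there. At a first point of equality we would have $\varphi'<\varphi_1'$, which is impossible. Thus $\varphi<\varphi_1$ everywhere. Integration over $[\tau,\infty)$ gives $\log u(\tau)\geq-\beta/\tau-\beta/(2n\tau^2)$, which implies \eqref{eq:Alower}.

Where $v\neq0$, the function $\delta:=v'/v-\beta/z^2$ satisfies
\begin{equation}\label{eq:riccati}
\delta'=-\left(2n+\frac{2\beta}{z^2}+\delta\right)\delta+\frac{\beta(2z-\beta)}{z^4}.
\end{equation}
We claim that $v$ has no zeros and that $|\delta|<\rho$ on $\mathbb{R}$, where
\begin{equation*}
\rho(\tau):=\begin{cases}40/\pi^4,&\tau\leq0,\\ \max\{40,3|z|\}/|z|^4,&\tau\geq0.\end{cases}
\end{equation*}
This is true near $-\infty$, and $v$ cannot reach a zero while $\delta$ stays bounded. So if the claim fails, there is a first $\tau$ with $|\delta|=\rho$. At this point $|\delta|'\geq\rho'$, where $\rho'$ is the left derivative. The real part of the bracket in \eqref{eq:riccati} is at least $32-62/\pi^2-40/\pi^4>25.3$. Therefore
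\begin{equation}\label{eq:barrier}
(25.3\rho+\rho')|z|^4\leq\beta|2z-\beta|\leq31\max\{|2z-31|,2|z|\}.
\end{equation}

\textit{Case 1:} $\tau\leq0$. The left-hand side of \eqref{eq:barrier} is $1012(1+\tau^2/\pi^2)^2\geq1012+200\tau^2$. The right-hand side is at most $981+62|\tau|$, which is smaller.

\textit{Case 2:} $\tau>0$. Now $\rho'\geq-4\tau\rho/|z|^2\geq-2\rho/\pi$, so the left-hand side is at least $\max\{986,73|z|\}$. The right-hand side is at most $\max\{981,62|z|\}$.

Both cases are impossible, which proves the claim. As $v\to1$ for $\tau\to\infty$, we may take $\varepsilon(\tau)=-\int_\tau^\infty\delta$. The bounds \eqref{eq:eps} follow by integrating $\rho$. For the second one, note that $3|z|>40$ forces $\tau>12.9$ and that $\int_{12.9}^\infty3\tau^{-3}\,\mathrm{d}\tau<1/100$. For the third one, use $\rho\leq40\tau^{-4}+3\tau^{-3}$.
\end{proof}

A bound for the modulus of $z^{-\kappa}v$ would not suffice when $\beta$ is large. The last auxiliary result takes the phase into account, and its free parameter $\gamma$ lets us prescribe how the bound depends on $\beta$.

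\begin{lemma}\label{lma:phase}
Let $0\leq\tau\leq8$ and $0<\gamma<\pi/2$. Then
\begin{equation*}
B(\tau)\leq\frac{\cos\gamma}{|z|^{\kappa}}\exp\left((\kappa\theta-2\pi+\gamma)\tan\gamma-\beta\,\frac{\tau+\pi\tan\gamma}{|z|^2}+\frac{\eta(\tau)}{\cos\gamma}\right).
\end{equation*}
\end{lemma}

\begin{proof}
By Lemma~\ref{lma:bessel}, $B=e^{\Re X}\cos\omega$ with $X:=-\kappa\log z-\beta/z+\varepsilon$ and
\begin{equation*}
\omega:=-\Im X\geq\kappa\theta-\frac{31}{\pi}\sin^2\theta-\eta(0).
\end{equation*}
The right-hand side increases with $\theta$ because $31/\pi<\kappa$. For $\tau=8$ it exceeds $2.61-1.024>\pi/2$. Hence $\omega>\pi/2$.

On $[\pi/2,\infty)$, the function $\omega\mapsto e^{-\omega\tan\gamma}\cos\omega$ is largest at $\omega=2\pi-\gamma$. Consequently,
\begin{equation*}
B\leq\cos\gamma\,\exp\bigl((\gamma-2\pi)\tan\gamma+\Re[(1+i\tan\gamma)X]\bigr).
\end{equation*}
It remains to insert $X$ and to use $|(1+i\tan\gamma)\varepsilon|\leq\eta/\cos\gamma$.
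\end{proof}

\begin{proof}[Proof (Lemma~\ref{lma:central})]
Since $A>0$, by \eqref{eq:integral} it is enough to show that
\begin{equation}\label{eq:goal}
\int_3^\infty\psi\,(A-B)\,\mathrm{d}\tau>\int_{-\infty}^3\psi B\,\mathrm{d}\tau.
\end{equation}
We compare both sides with $e^{-\beta/4}$.

\textit{Step 1: the integrand on the left is positive.} For $\tau\geq8$, Lemma~\ref{lma:bessel} and the inequality $\log(1+y)\geq y-y^2/2$ give
\begin{align*}
\log\frac{|z^{-\kappa}v|}{A}&\leq-\frac{\kappa}{2}\log\left(1+\frac{\pi^2}{\tau^2}\right)+\frac{31\pi^2}{\tau^3}+\frac{31}{32\tau^2}+\frac{3.2}{\tau^2}\\
&\leq\frac{-47.8+38.3+1+3.2}{\tau^2}<0,
\end{align*}
so $B<A$.

For $3\leq\tau\leq8$, we apply Lemma~\ref{lma:phase} with $\gamma=\theta$. Then $(\tau+\pi\tan\gamma)/|z|^2=1/\tau$, and together with \eqref{eq:Alower} we get $B/A\leq e^{f_1+f_2}$, where
\begin{equation*}
f_1:=\frac{23}{2}\log\cos\theta+\left(\frac{23}{2}\theta-2\pi\right)\tan\theta,\qquad f_2:=\frac{\eta(\tau)}{\cos\theta}+\frac{31}{32\tau^2}.
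\end{equation*}
Since $\mathrm{d}f_1/\mathrm{d}\theta=(23\theta/2-2\pi)/\cos^2\theta$, the maximum of $f_1$ on an interval is attained at an endpoint. At $\tau=3,\,3.5,\,8$, the values of $f_1$ are below $-1.10,\,-1.48,\,-1.60$, respectively. The function $f_2$ decreases with $\tau$, and at $\tau=3,\,3.5$ its values are below $0.42,\,0.30$. As $e^{-0.68}<0.51$ and $e^{-1.18}<0.31$, we conclude that
\begin{equation}\label{eq:chi}
A-B\geq\chi A\quad\text{on }[3,8],\qquad\chi(\tau):=\begin{cases}0.49,&3\leq\tau<3.5,\\0.69,&3.5\leq\tau\leq8.\end{cases}
\end{equation}

\textit{Step 2: a lower bound for the left-hand side of \eqref{eq:goal}.} By Step~1, we may restrict the integral to $[3,5.3]$, and by Lemma~\ref{lma:integral} we may replace $\psi$ by $W$. Let $\langle\cdot\rangle$ denote the mean value over this interval. Elementary integration gives
\begin{gather*}
\left\langle\frac1\tau+\frac{1}{32\tau^2}\right\rangle<\frac14,\qquad\langle\log\chi\rangle>-0.446,\qquad\langle\kappa\log\tau\rangle<14.806,\\
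\langle32\log(1+e^{-\tau})\rangle\leq\langle32e^{-\tau}\rangle<0.624.
\end{gather*}
The function $(\log J)'=29\tanh(\tau/2)/(59+\cosh\tau)$ decreases for $\tau\geq3$, because $\sinh^2\tau>59+\cosh\tau$ there. So $\log J$ is concave on our interval, and
\begin{equation*}
\langle\log J\rangle\geq\frac{\log J(3)+\log J(5.3)}{2}>-0.572.
\end{equation*}
By \eqref{eq:Alower}, \eqref{eq:chi} and Jensen's inequality,
\begin{equation}\label{eq:good}
\int_3^\infty\psi\,(A-B)\,\mathrm{d}\tau\geq2.3\,e^{\langle\log(\chi WA)\rangle}\geq2.3\,e^{-16.448-\beta/4}>1.65\cdot10^{-7}e^{-\beta/4}.
\end{equation}

\textit{Step 3: an upper bound for the right-hand side of \eqref{eq:goal}.} For $0\leq\tau\leq3$, we apply Lemma~\ref{lma:phase} with $\gamma=\gamma(\tau)$ defined by
\begin{equation*}
\tan\gamma=\frac{|z|^2-4\tau}{4\pi}=\frac{(\tau-2)^2+\pi^2-4}{4\pi}.
\end{equation*}
Then $(\tau+\pi\tan\gamma)/|z|^2=1/4$ and $1/\cos\gamma<1.28$. Writing $\Theta:=\kappa\theta-2\pi+\gamma$, we obtain
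\begin{equation*}
\psi B\leq e^{-\beta/4}\Phi,\qquad\Phi:=UWe^{1.28\eta},\qquad U:=|z|^{-\kappa}e^{\Theta\tan\gamma}\cos\gamma.
\end{equation*}
The function $\Phi$ contains no parameters. To bound its integral by the trapezoidal rule, we need a lower bound for $(\log\Phi)''$.

Differentiation gives
\begin{equation*}
(\log U)'=-\frac\kappa4+\frac{(\tau-2)\Theta}{2\pi},\qquad2\pi(\log U)''=\Theta+(\tau-2)\gamma'-\frac{\kappa\pi(\tau-2)}{|z|^2}.
\end{equation*}
On $[0,3]$ we have $\Theta\geq\kappa\theta(3)-2\pi+\gamma(2)>2.6$ and $(\tau-2)\gamma'\geq0$, and the last fraction is at most $\kappa\pi/(4+\pi^2)<2.4$. Hence $\log U$ is convex, as is $\eta$. From
\begin{equation*}
\log W=-32\log(1+e^{-\tau})+\log\cosh\frac\tau2-\frac12\log\frac{59+\cosh\tau}{2}
\end{equation*}
we see that $(\log W)''\geq-8-(\cosh3)/120>-8.1$. So $(\log\Phi)''>-8.1$ on $[0,3]$.

On a subinterval of length $1/2$, the function $\log\Phi$ therefore exceeds its chord by at most $8.1/32$. By convexity of the exponential function, $\Phi$ exceeds its own chord by at most the factor $e^{8.1/32}<1.29$. The following values are rounded upwards.
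\begin{center}
\begin{tabular}{c|ccccccc}
$\tau$&$0$&$0.5$&$1$&$1.5$&$2$&$2.5$&$3$\\\hline
$\log U$&$-3.71$&$-6.42$&$-8.57$&$-10.28$&$-11.71$&$-12.94$&$-14.07$\\
$1.28\eta$&$1.31$&$1.06$&$0.82$&$0.63$&$0.47$&$0.36$&$0.27$\\
$\log W$&$-23.88$&$-16.84$&$-11.60$&$-7.89$&$-5.35$&$-3.63$&$-2.47$\\
$10^8\,\Phi$&$0.01$&$0.03$&$0.40$&$2.42$&$6.25$&$9.13$&$8.60$
\end{tabular}
\end{center}
The trapezoidal sum of the last row is less than $11.3$, so
\begin{equation*}
\int_0^3\psi B\,\mathrm{d}\tau\leq1.29\cdot11.3\cdot10^{-8}e^{-\beta/4}<1.46\cdot10^{-7}e^{-\beta/4}.
\end{equation*}

For $\tau\leq0$, Lemma~\ref{lma:bessel} and $\beta<31$ give
\begin{equation*}
e^{\beta/4}|B|\leq\pi^{-\kappa}\exp\left(\frac{31}{4}+\frac{31|\tau|}{\pi^2}+1.024+0.42|\tau|\right)\leq e^{4|\tau|}.
\end{equation*}
By Lemma~\ref{lma:integral}, the integral of $\psi|B|$ over $(-\infty,0]$ is thus at most $W(0)e^{-\beta/4}/12<10^{-10}e^{-\beta/4}$.

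Altogether, the right-hand side of \eqref{eq:goal} is less than $1.47\cdot10^{-7}e^{-\beta/4}$. In view of \eqref{eq:good}, this proves \eqref{eq:goal}.
\end{proof}

\appendix

\section{The first fifteen levels}

\begin{lemma}\label{lma:finite}
If $n\leq15$, then $b_n(\ell)>0$ with the single exception $b_4(4)=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:trivial}, only $3\leq n\leq15$ and $2\leq\ell\leq2n-4$ have to be considered. The zeros of $R_n$ are symmetric about $0$, so
\begin{equation*}
R_n(x)=\prod_{j=1}^{n-1}(4x^2-a_j),\qquad a_j:=\left(2-\frac{4j}{n}\right)^2.
\end{equation*}
By \eqref{eq:threeterm}, multiplication of $\sum_kp_kP_k$ by $4x^2-a$ replaces $p_k$ with
\begin{equation}\label{eq:update}
p_{k-2}+(\alpha_k+\alpha_{k+1}-a)p_k+\alpha_{k+1}\alpha_{k+2}\,p_{k+2},
\end{equation}
where $p_{-2}:=0$ and $\alpha_k=1-90/((k+9)(k+10))$. Starting from the constant polynomial $1$ and applying \eqref{eq:update} with $a=a_1,\ldots,a_{n-1}$, one obtains the rational numbers $b_n(\ell)$. Table~\ref{tab:levels} lists them to within $10^{-3}$. The entry $b_4(4)=0$ is exact by \eqref{eq:obstruction}, and all other values exceed $0.02$.
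\end{proof}

\begin{table}[ht]
\centering\scriptsize
\setlength{\tabcolsep}{2.6pt}
\begin{tabular}{r|rrrrrrrrrrrrr}
\toprule
$n\backslash\ell$&2&4&6&8&10&12&14&16&18&20&22&24&26\\
\midrule
3&0.034\\
4&0.143&0\\
5&0.117&0.121&0.094\\
6&0.090&0.146&0.113&0.292\\
7&0.070&0.146&0.167&0.179&0.571\\
8&0.055&0.140&0.205&0.214&0.375&0.913\\
9&0.044&0.134&0.235&0.283&0.359&0.751&1.304\\
10&0.036&0.129&0.263&0.365&0.439&0.712&1.350&1.733\\
11&0.031&0.127&0.293&0.460&0.580&0.804&1.413&2.206&2.194\\
12&0.027&0.127&0.328&0.573&0.781&1.024&1.606&2.630&3.348&2.681\\
13&0.024&0.130&0.371&0.714&1.052&1.387&1.998&3.189&4.556&4.800&3.189\\
14&0.023&0.137&0.427&0.892&1.416&1.933&2.665&4.049&6.031&7.399&6.581&3.714\\
15&0.023&0.147&0.499&1.123&1.910&2.728&3.724&5.410&8.066&10.756&11.384&8.706&4.255\\
\bottomrule
\end{tabular}
\medskip
\caption{The coefficients $b_n(\ell)$ for $D=23$ and $2\leq\ell\leq2n-4$.}\label{tab:levels}
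\end{table}

\end{document}
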